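\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Zeros of Penrose polynomials of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the signs and zeros of Penrose polynomials of cubic plane graphs. Aigner asked whether the coefficients of the Penrose polynomial alternate in sign, and Lavi recently found a non-cubic counterexample. An affirmative answer for cubic graphs would still imply the four color theorem. We show that the answer is negative even for duals of internally $6$-connected triangulations. We further show that the real zeros of Penrose polynomials of cyclically $4$-edge-connected cubic plane graphs are dense in $[-2,5]$, and that their complex zeros are dense in the plane. The main tool is a six-dimensional commutative algebra attached to graphs with four legs.
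\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected bridgeless plane graph with edge set $E$ and with $f$ faces. Thicken $G$ to a surface with one disc for each vertex and one band for each edge. For $A\subseteq E$, write $c(A)$ for the number of boundary components after every band in $A$ is given a half-twist. The \emph{Penrose polynomial} of $G$ is
\[
P(G;\lambda)=\sum_{A\subseteq E}(-1)^{|A|}\lambda^{c(A)}.
\]
It is implicit in the work of Penrose \cite{Pen71}, and was developed by Jaeger \cite{Jae90} and Aigner \cite{Aig97}. It has degree $f$, and its values at nonnegative integers are nonnegative. If $G$ is cubic with $v$ vertices, then
\begin{equation}\label{eq:tait}
P(G;3)=(-4)^{-v/2}P(G;-2)=\#\{\text{proper $3$-edge-colorings of $G$}\}.
\end{equation}
See \cite{Aig97,EMM13} for these facts.

\begin{definition}
A real polynomial $\sum_k a_k\lambda^k$ of degree $f$ is \emph{alternating} if $(-1)^{f-k}a_k\ge0$ for all $k$.
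\end{definition}

Aigner asked whether every Penrose polynomial is alternating \cite{Aig97}. An alternating polynomial has no negative zero, so by \eqref{eq:tait} an affirmative answer would prove the four color theorem. Lavi recently announced a counterexample with $10$ vertices and $16$ edges, which was verified by Kauffman, Silver, and Williams \cite[\S9]{KSW26}. That graph is not cubic. The deduction of the four color theorem needs only cubic graphs, and by a theorem of Birkhoff \cite{Bir13} it needs only those whose duals are \emph{internally $6$-connected}. These are the cyclically $5$-edge-connected cubic plane graphs in which every cyclic $5$-edge-cut surrounds a face.

Our first result answers Aigner's question in this case. The \emph{barrel} $B_m$ is the cubic plane graph on $4m$ vertices whose faces are two $m$-gons separated by two rings of $m$ pentagons. Thus $B_5$ is the dodecahedron and $B_6$ is the fullerene on $24$ vertices. The dual of $B_6$ is internally $6$-connected \cite{Dos03,KS08}.

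\begin{theorem}\label{thm:fullerene}
The polynomial $P(B_6;\lambda)$ has degree $14$ and linear coefficient $52\cdot4^6$. In particular, it is not alternating.
\end{theorem}

Example~\ref{eg:twelve} gives a cubic counterexample on $12$ vertices. To prove the four color theorem, it would be enough to find a zero-free interval containing one of the points $-2$, $3$, or $4$ and use continuity. The next two results show that no such interval of positive length exists. Let $\cG$ be the class of cyclically $4$-edge-connected cubic plane graphs.

\begin{theorem}\label{thm:signs}
The following conditions are equivalent for any $\lambda\in[-2,5]$.
\begin{enumerate}\itemsep 5pt
\item There are $G,G'\in\cG$ with the same number of vertices such that $P(G;\lambda)<0<P(G';\lambda)$.
\item $\lambda$ is not one of $-2,0,1,2,3,4,5$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:real}
The real zeros of the polynomials $P(G;\lambda)$ with $G\in\cG$ are dense in $[-2,5]$.
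\end{theorem}

In particular, Aigner's question cannot be repaired by moving the point of expansion.

\begin{corollary}
For every real $c>-2$, there is $G\in\cG$ such that $P(G;\lambda+c)$ is not alternating.
\end{corollary}

Birkhoff and Lewis conjectured that the chromatic polynomial of a loopless planar graph is positive on $[4,5)$ \cite{BL46}. The analogous statement for the Penrose polynomial fails at every point of $(4,5)$, already for barrels (Corollary~\ref{cor:negative}). Away from the real line there is no zero-free region at all.

\begin{theorem}\label{thm:complex}
The complex zeros of the polynomials $P(G;\lambda)$ with $G\in\cG$ are dense in $\CC$.
\end{theorem}

These statements have models in the theory of chromatic polynomials. Real chromatic zeros of planar graphs are dense in $[32/27,3]$ and in most of $[3,4]$ \cite{Tho97,PT18}, and they accumulate at $4$ \cite{Roy08}. Complex chromatic zeros of planar graphs are dense outside a disc \cite{Sok04}. We use three ideas from that literature. Zeros accumulate where the dominant eigenvalue of a transfer matrix changes \cite{BKW75}. A dominant eigenvalue can carry a negative multiplicity at non-integral values of the variable \cite{Sal90}. Finally, a long series composition followed by a long parallel composition spreads zeros out, as in Sokal's generalized theta graphs \cite{Sok04}. For cubic graphs, we replace the two compositions by horizontal and vertical gluing of graphs with four legs.

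We set up the algebra of such graphs in Section~\ref{sec:poles}, and use it in Section~\ref{sec:dominant} to treat the interval $[-2,4]$ and to prove Theorem~\ref{thm:complex}. In Section~\ref{sec:barrels}, we compute $P(B_m;\lambda)$ for all $m$, prove Theorem~\ref{thm:fullerene}, and complete the proofs of Theorems~\ref{thm:signs} and \ref{thm:real}.

\begin{remark}
We do not determine whether there are real zeros outside $[-2,5]$. In particular, we do not know whether $P(G;\lambda-2)$ is always alternating.
\end{remark}

\subsection*{Notation}
Throughout, we set
\[
x=\lambda-2\quad\text{and}\quad D=\lambda(\lambda-1)/2.
\]
In computations with tensors, $\lambda$ is a sufficiently large integer $N$. The resulting identities are identities between rational functions of $N$, so they hold for all $\lambda$ away from the poles.

\section{The algebra of four-poles}\label{sec:poles}

We express Penrose polynomials of a recursively built family of graphs through six eigenvalues. The tensor description of $P(G;N)$ and the decomposition in Lemma~\ref{lem:channels} are standard \cite{Pen71,BN95,Cvi08}. We include proofs in order to fix signs.

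\subsection{Tensors}

Let $\g$ be the Lie algebra of antisymmetric real $N\times N$ matrices, with the form $\langle X,Y\rangle=\frac12\tr(XY)$. Let $F_\alpha$ run over the matrices $E_{ij}-E_{ji}$ with $i<j$. The inverse of the form is
\[
\Omega=-\sum_\alpha F_\alpha\otimes F_\alpha=\sum_{i,j}\big(E_{ij}\otimes E_{ji}-E_{ij}\otimes E_{ij}\big).
\]
Given a cubic plane graph $G$, place the form $\tr(XYZ)$ at each vertex, with the arguments in counterclockwise order, and contract each edge with $\Omega$. The two terms of $\Omega$ correspond to an untwisted and a twisted band, and each boundary component carries one free index. The result is therefore $P(G;N)$. For any matrix $A$, we have
\begin{equation}\label{eq:fierz}
\sum_\alpha\tr(AF_\alpha)F_\alpha=A^T-A\quad\text{and}\quad\sum_\alpha F_\alpha AF_\alpha=A^T-\tr(A)I.
\end{equation}

A \emph{four-pole} is a cubic graph drawn in a square, with four dangling edges ending at the northwest, southwest, southeast, and northeast corners. We number these legs $1,2,3,4$ in that order. There are three operations.
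\begin{itemize}\itemsep 5pt
\item The \emph{product} $KK'$ joins the east legs of $K$ to the west legs of $K'$.
\item The \emph{rotation} $K^\rho$ is $K$ turned by a right angle.
\item The \emph{closure} of $K$ is the plane graph obtained by joining leg $4$ to leg $1$ and leg $3$ to leg $2$.
\end{itemize}
Contracting the internal edges of $K$ gives a form $K(X_1,X_2,X_3,X_4)$ on $\g$. We regard it as an operator on $\g\otimes\g$ by
\[
\langle K(X_1\otimes X_2),X_4\otimes X_3\rangle=K(X_1,X_2,X_3,X_4).
\]
Then products become compositions, rotation permutes the arguments cyclically, and the Penrose polynomial of the closure of $K$ takes the value $\tr K$ at $N$. Consider the six forms
\begin{align*}
\one&=\langle X_1,X_4\rangle\langle X_2,X_3\rangle,& s&=\langle X_1,X_3\rangle\langle X_2,X_4\rangle,& e&=\langle X_1,X_2\rangle\langle X_3,X_4\rangle,\\
a&=\tr(X_1X_2X_3X_4),& b&=\tr(X_1X_2X_4X_3),& c&=\tr(X_1X_3X_2X_4).
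\end{align*}
Rotation fixes $s$ and $a$, exchanges $\one$ with $e$, and exchanges $b$ with $c$.

\begin{lemma}\label{lem:channels}
There is a decomposition $\g\otimes\g=V_1\oplus\dots\oplus V_6$ on whose summands these operators act by the following scalars.
\[
\begin{array}{c|c|ccccc}
 &d_i=\dim V_i&s&e&a&b&c\\ \hline
V_1&1&1&D&2x+2&2x+2&2\\
V_2&D&-1&0&x&-x&0\\
V_3&(\lambda-1)(\lambda+2)/2&1&0&x&x&2\\
V_4&\lambda(\lambda-1)(\lambda-2)(\lambda-3)/24&1&0&0&0&-4\\
V_5&\lambda(\lambda+1)(\lambda+2)(\lambda-3)/12&1&0&0&0&2\\
V_6&\lambda(\lambda-1)(\lambda+2)(\lambda-3)/8&-1&0&0&0&0
\end{array}
\]
\end{lemma}

\begin{proof}
The operator $s$ exchanges the two factors, $b=as$, and $e$ is $D$ times the orthogonal projection onto the line $V_1$ spanned by $\Omega$. Let $\mu(X\otimes Y)=XY$, and give the space of matrices the form $\tr(AB^T)$. Then $a=\mu^*\mu$, and \eqref{eq:fierz} gives
\[
\mu\mu^*(A)=(N-2)A+\tr(A)I.
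\]
The map $\mu^*$ intertwines transposition with $s$, and sends the scalar matrices onto $V_1$. Let $V_2$ and $V_3$ be the images of the antisymmetric and the traceless symmetric matrices. The orthogonal complement of $V_1\oplus V_2\oplus V_3$ is $\ker a$. It contains the space $V_4$ of totally antisymmetric $4$-tensors. Let $V_5$ and $V_6$ be the $s$-even and $s$-odd parts of the orthogonal complement of $V_4$ in $\ker a$.

It remains to compute $c$. In coordinates, $(ct)_{ijkl}=t_{jkli}-t_{iklj}-t_{jlki}+t_{ilkj}$. This is zero if $st=-t$, and is $-2(t_{iklj}+t_{iljk})$ if $st=t$. In the second case, $t_{ijkl}+t_{iklj}+t_{iljk}$ is three times the total antisymmetrization $\operatorname{Alt}(t)$. Hence $c=\one+s-6\operatorname{Alt}$.
\end{proof}

We call the indices $1,\dots,6$ \emph{channels}. An operator $K=u\one+vs+we+pa+qb+rc$ acts in channel $i$ by the scalar $\kappa_i=\kappa_i(K)$, where
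\begin{equation}\label{eq:eigen}
\begin{aligned}
\kappa_1&=\kappa_5+(2x+2)(p+q)+Dw,&\qquad\kappa_4&=u+v-4r,\\
\kappa_2&=\kappa_6+x(p-q),&\kappa_5&=u+v+2r,\\
\kappa_3&=\kappa_5+x(p+q),&\kappa_6&=u-v.
\end{aligned}
\end{equation}
This linear system is invertible for $\lambda\notin\{0,1,2\}$. So the span of the six forms is a commutative algebra, stable under rotation, and we identify its elements with their vectors of eigenvalues.

The \emph{rung} $h$ is the four-pole with two adjacent vertices, one carrying the legs $1,4$ and the other the legs $2,3$. By \eqref{eq:fierz}, we have
\[
h=a-c=\sum_\alpha\operatorname{ad}F_\alpha\otimes\operatorname{ad}F_\alpha.
\]
Its eigenvalues are
\begin{equation}\label{eq:theta}
(\theta_1,\dots,\theta_6)=(2x,\ x,\ x-2,\ 4,\ -2,\ 0).
\end{equation}
For $n\ge2$, let $R_n=(h^n)^\rho$ be the rotated ladder. Let $\varepsilon_i$ be the projection onto $V_i$.

\begin{lemma}\label{lem:rotation}
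We have
\begin{align*}
\varepsilon_1^\rho&=\tfrac1D\one,&\varepsilon_3^\rho&=\tfrac1x\big(\lambda,\ \tfrac x2,\ \tfrac\lambda2,\ -2,\ 1,\ 0\big)-\tfrac4{\lambda x}\one,\\
\varepsilon_2^\rho&=\tfrac1{2x}h,&\varepsilon_4^\rho&=\tfrac16\big(\tfrac{x(x-1)}2,\ x-1,\ 1-x,\ 1,\ 1,\ -1\big).
\end{align*}
Moreover, $\kappa_5(R_n)-\kappa_4(R_n)=\frac3x\big((x-2)^n-x^n-(-2)^n\big)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:channels} gives
\[
\varepsilon_1=\frac eD,\qquad\varepsilon_2=\frac{a-b}{2x},\qquad\varepsilon_3=\frac{a+b}{2x}-\frac{4e}{\lambda x},\qquad\varepsilon_4=\frac{\one+s-c}6,
\]
and we rotate these expressions. Since rotation exchanges $q$ and $r$ in \eqref{eq:eigen}, we also have $\kappa_5(K^\rho)-\kappa_4(K^\rho)=6q=\frac3x(\kappa_3-\kappa_5-\kappa_2+\kappa_6)$, where the right side is evaluated on $K$.
\end{proof}

\begin{example}\label{eg:twelve}
Solving \eqref{eq:eigen} for $h^3$ gives
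\[
h^3=8\cdot\one+8s+(12x-16)e+(x^2-3x+6)a+(6-3x)b-12c.
\]
Therefore
\[
R_3=\big(2x^3,\ x^3-3x^2+30x-24,\ (x+1)(x-2)^2,\ 24x-32,\ 6x+4,\ 12x-24\big).
\]
The closure of $R_3h^3$ is a cubic graph on $12$ vertices, with four quadrilateral and four pentagonal faces. Its Penrose polynomial is
\[
\sum_id_i\kappa_i(R_3)\theta_i^3=\lambda^8-18\lambda^7+162\lambda^6-753\lambda^5+1692\lambda^4-1452\lambda^3-208\lambda^2+576\lambda,
\]
which is not alternating.
\end{example}

\subsection{A family of graphs}

\begin{definition}
Let $\cK$ be the smallest set of four-poles that contains $h$, is closed under products, and contains $K^\rho$ for each of its members $K\ne h$. For $K\in\cK$, let $G(K)$ be the closure of $Kh^4$.
\end{definition}

For $K\in\cK$, the $\kappa_i(K)$ are rational functions of $\lambda$ with no poles outside $\{0,1,2\}$. Since $\theta_6=0$, we have
\begin{equation}\label{eq:closure}
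P(G(K);\lambda)=\sum_{i=1}^5\omega_i\,\kappa_i(K),\qquad\text{where }\omega_i=d_i\theta_i^4.
\end{equation}
A neighborhood of any edge in a simple cubic plane graph is a copy of $h$, so it can be replaced by another four-pole.

\begin{lemma}\label{lem:connectivity}
If $G\in\cG$ has at least eight vertices, then replacing an edge of $G$ by a member of $\cK$ gives a graph in $\cG$. In particular, $G(K)\in\cG$ for all $K\in\cK$.
\end{lemma}

\begin{proof}
A cubic plane graph with at least eight vertices lies in $\cG$ if and only if its dual is simple and every triangle of the dual is a face. The dual of a member of $\cK$ is a triangulated quadrilateral, with a north, a west, a south, and an east corner. Call a triangulated quadrilateral \emph{good} if it is simple, its opposite corners are nonadjacent, and its triangles are all faces.

We claim that every $K\ne h$ in $\cK$ has a good dual. Rotation preserves this property. The dual of a product is obtained by gluing two quadrilaterals along a path of length two from north to south. By induction, this path is induced in both; this includes the dual of $h$, whose diagonal joins west to east. Hence the union is simple, each of its triangles lies in one of the two parts, and its opposite corners are nonadjacent.

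Deleting an edge from the dual of $G$ leaves a good quadrilateral, since a second diagonal would force the dual to be $K_4$. Two good quadrilaterals glued along their boundaries form a simple triangulation in which every triangle is a face. This proves the first statement. For the second, take $G$ to be the pentagonal prism.
\end{proof}

\section{Dominant channels}\label{sec:dominant}

We say that a channel $i\le5$ is \emph{dominant} for $K$ at $\lambda$ if $|\kappa_i(K)|>|\kappa_j(K)|$ at $\lambda$ for every other $j\le5$. In this section we construct four-poles whose dominant channel changes between two nearby points. By \eqref{eq:theta}, the dominant channel of $h$ is $1$ when $|x|>2$, and is $4$ when $|x|<2$. In the second case,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}6\cdot4^{-n}R_n=\ell,\qquad\text{where }\ell=6\varepsilon_4^\rho=\big(\tfrac{x(x-1)}2,\ x-1,\ 1-x,\ 1,\ 1,\ -1\big).
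\end{equation}
If $|x-1|<1$, then $|x|<2$ and $|x-2|<2$, so Lemma~\ref{lem:rotation} gives
\begin{equation}\label{eq:split}
\frac{\kappa_5(R_n)}{\kappa_4(R_n)}=1+\frac{18}{2^nx}+o(2^{-n})\qquad\text{as $n\to\infty$ through odd integers.}
\end{equation}

\subsection{The real line}

\begin{proposition}\label{prop:switch}
Let $J$ be one of the intervals $(-2,0)$, $(0,2)$, $(2,4)$, and let $i$ be $1$, $3$, $5$, respectively. For any $\lambda_1<\lambda_2$ in $J\setminus\{1,3\}$, there is $K\in\cK$ whose dominant channel is $i$ at $\lambda_1$ and is $4$ at $\lambda_2$.
\end{proposition}

\begin{proof}
Suppose that $J=(-2,0)$. The two eigenvalues of $h$ of largest modulus are $\theta_1$ and then $\theta_3$, and their ratio $\delta=\theta_3/\theta_1=\frac12-\frac1x$ is positive and strictly increasing on $J$. Writing $g=(\lambda,\frac x2,\frac\lambda2,-2,1,0)$, we obtain from Lemma~\ref{lem:rotation} that
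\[
\log\frac{\kappa_j(R_n)}{\kappa_1(R_n)}=\frac Dx(g_j-g_1)\delta^n+o(\delta^n).
\]
Here $D/x<0$. Because $\lambda>-2$, the entry $g_4=-2$ is strictly smaller than the other entries of $g$. Choose positive integers $\alpha_n$ with $\alpha_n\delta(\lambda_1)^n\to0$ and $\alpha_n\delta(\lambda_2)^n\to\infty$. At $\lambda_1$, the ratios of the eigenvalues of $R_n^{\alpha_n}$ tend to $1$. At $\lambda_2$, the ratio of the fourth eigenvalue to each of the others tends to infinity. So we may take $K=R_n^{\alpha_n}h$ with $n$ large.

Suppose that $J=(0,2)$. For positive integers $\alpha$ and $\beta$, the first two entries of $\ell^\alpha h^\beta$ are smaller in modulus than the third, and the fifth is smaller than the fourth. The third and fourth have moduli $(3-\lambda)^\alpha(4-\lambda)^\beta$ and $4^\beta$. The function
\[
\frac{\log4-\log(4-\lambda)}{\log(3-\lambda)}
\]
is positive and strictly increasing on $J$. Choose $\alpha/\beta$ strictly between its values at $\lambda_1$ and $\lambda_2$. By \eqref{eq:limit}, we may take $K=R_n^\alpha h^\beta$ with $n$ large.

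Suppose that $J=(2,4)$, and fix a large odd $n$. For both $h$ and $R_n$, the first three eigenvalues are smaller in modulus than the fourth at $\lambda_1$ and at $\lambda_2$. By \eqref{eq:split}, the ratio $\sigma=\kappa_5(R_n)/\kappa_4(R_n)$ satisfies $\sigma(\lambda_1)>\sigma(\lambda_2)>1$. Choose positive integers with $\sigma(\lambda_1)^\alpha>2^\beta>\sigma(\lambda_2)^\alpha$, and take $K=R_n^\alpha h^\beta$.
\end{proof}

\begin{corollary}\label{cor:real}
Condition (1) of Theorem~\ref{thm:signs} holds for every $\lambda\in(-2,4)\setminus\{0,1,2,3\}$. The real zeros of the polynomials $P(G(K);\lambda)$ with $K\in\cK$ are dense in $[-2,4]$.
\end{corollary}

\begin{proof}
Let $J$ and $i$ be as in the proposition. On $J\setminus\{1,3\}$, the weights $\omega_i$ and $\omega_4$ are nonzero, and $\theta_i<0<\theta_4$. Let $j\in\{0,1\}$. By \eqref{eq:closure}, for large $m$ the sign of $P(G(K^{2m}h^j);\lambda)$ is that of $(-1)^j\omega_i$ if $i$ is dominant for $K$ at $\lambda$, and is that of $\omega_4$ if $4$ is dominant.

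Given $\lambda_1<\lambda_2$, take $K$ from the proposition. For one value of $j$, the signs at $\lambda_1$ and $\lambda_2$ are opposite, so there is a zero between them.

Given $\lambda$, apply the proposition once with $\lambda_1=\lambda$ and once with $\lambda_2=\lambda$. This gives $K$ and $K'$ with dominant channels $i$ and $4$ at $\lambda$. Choose large $m$ and $m'$ such that $K^{2m}$ and $K'^{2m'}$ have the same number of vertices. For one value of $j$, the Penrose polynomials of $G(K^{2m}h^j)$ and $G(K'^{2m'}h^j)$ have opposite signs at $\lambda$.
\end{proof}

\subsection{The complex plane}

The following lemma is a form of the theorem of Beraha, Kahane, and Weiss \cite{BKW75}. The proof by normal families follows Sokal \cite{Sok04}.

\begin{lemma}\label{lem:BKW}
Let $U$ be an open disc disjoint from the real axis, and let $K\in\cK$. Suppose that $i$ is dominant for $K$ at $\lambda_1\in U$, and that $|\kappa_j(K)|>|\kappa_i(K)|$ at $\lambda_2\in U$ for some $j\le5$. Then $P(G(K^m);\lambda)$ has a zero in $U$ for some $m$.
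\end{lemma}

\begin{proof}
Otherwise, each $f_m=\sum_{j\le5}\omega_j\kappa_j^m$ has a holomorphic $m$-th root on $U$, and these roots are locally uniformly bounded. Any subsequential limit has modulus $|\kappa_i|$ near $\lambda_1$, so it is $\kappa_i$ times a constant of modulus one. By Montel's theorem, $|f_m|^{1/m}\to|\kappa_i|$ on all of $U$.

Now collect the terms of $f_m$ in which the functions $\kappa_j$ are identical. The collected weights are nonzero polynomials, since each $\omega_j$ is positive at large integers. Hence $\limsup|f_m|^{1/m}=\max_{j\le5}|\kappa_j|$ outside a finite set. This is a contradiction near $\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $U$ be an open disc. After shrinking it, we may assume that its closure avoids the real axis and the circles $|x|=2$ and $|x-1|=1$. We find a four-pole to which Lemma~\ref{lem:BKW} applies.

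\medskip
\noindent\emph{Case 1}: $|x-1|<1$. Then $\operatorname{Re}(1/x)$ is positive and nonconstant on $U$. Choose $\lambda_1$ and $\lambda_2$ so that it is larger at $\lambda_2$. For large odd $n$, the ratio $\sigma$ in \eqref{eq:split} satisfies $|\sigma(\lambda_2)|>|\sigma(\lambda_1)|>1$. Take $K=R_n^\alpha h^\beta$ with $|\sigma(\lambda_2)|^\alpha>2^\beta>|\sigma(\lambda_1)|^\alpha$. By \eqref{eq:limit}, its dominant channel is $4$ at $\lambda_1$ and $5$ at $\lambda_2$.

\medskip
\noindent\emph{Case 2}: $|x|<2$ and $|x-1|>1$. Define a positive function on $U$ by
\[
\tau(\lambda)=\min\Big\{\frac{\log4-\log|\theta_j|}{\log|\ell_j|}\ \Big|\ j\le3\text{ and }|\ell_j|>1\Big\}.
\]
If $\tau$ were constant, one of the harmonic functions $\log|\theta_j|+\tau\log|\ell_j|$ with $j\le3$ would be constant on an open set, and hence on the complement of a finite set in $\CC$. This is impossible, as each of them tends to infinity with $|\lambda|$. So we can choose $\tau(\lambda_2)<\alpha/\beta<\tau(\lambda_1)$. By \eqref{eq:limit}, the lemma applies to $K=R_n^\alpha h^\beta$ with $i=4$ when $n$ is large.

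\medskip
\noindent\emph{Case 3}: $|x|>2$. Shrink $U$ so that, on its closure, the $|\theta_j|$ are distinct and the eigenvalues of $R_3$ are nonzero. Let $\theta_t$ be the eigenvalue of $h$ of second largest modulus, so that $t\in\{2,3,4\}$. For large $k$, the two eigenvalues of $B=R_3h^k$ of largest modulus are $\kappa_1(B)$ and then $\kappa_t(B)$ throughout $U$. We may assume that $\delta=\kappa_t(B)/\kappa_1(B)$ is nonconstant. Indeed, for $t=2$ this follows from Example~\ref{eg:twelve}, and for $t\ne2$ it fails for at most one $k$.

Let $C_n=(B^n)^\rho$. By Lemma~\ref{lem:rotation},
\[
\log\frac{\kappa_j(C_n)}{\kappa_1(C_n)}=\gamma_j\delta^n+o(|\delta|^n),\qquad\text{where }\gamma_j=D\big(\kappa_j(\varepsilon_t^\rho)-\kappa_1(\varepsilon_t^\rho)\big),
\]
and $\gamma_5$ has only real zeros. By the open mapping theorem, there are $\lambda_1,\lambda_2\in U$ such that $|\delta(\lambda_1)|<|\delta(\lambda_2)|$ and the argument of $\delta(\lambda_2)$ is an irrational multiple of $\pi$. For infinitely many $n$, we then have $\operatorname{Re}(\gamma_5\delta^n)\ge\frac12|\gamma_5\delta^n|$ at $\lambda_2$. Choose positive integers $\alpha_n$ with $\alpha_n|\delta(\lambda_1)|^n\to0$ and $\alpha_n|\delta(\lambda_2)|^n\to\infty$. For a large such $n$, the lemma applies to $K=C_n^{\alpha_n}h$ with $i=1$ and $j=5$.
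\end{proof}

\section{Barrels}\label{sec:barrels}

We now pass from two parallel strands to three. On $\g^{\otimes3}$, let $h$ act on the first two factors, let $\pi$ exchange the first and third factors, and put $h'=\pi h\pi$. A word in $h$ and $h'$ describes three concentric circles joined by rungs, and its trace is the Penrose polynomial of that graph. The barrel $B_m$ corresponds to $(h'h)^m$, so
\[
P(B_m;N)=\tr\,(\pi h)^{2m}.
\]

\subsection{A closed formula}

For a polynomial $f$, write $p_k(f)$ for the sum of the $k$-th powers of its roots. Put
\begin{align*}
\varphi(t)&=t^5-xt^4+(6-x)t^3+(2x^2-16x+8)t^2-4x(x-2)t+8x^2(x-2),\\
\psi(t)&=t^4+(6-x)t^2+4(x-2)t-2x(x-2).
\end{align*}

\begin{proposition}\label{prop:barrel}
For $m\ge1$, we have $P(B_m;\lambda)=\sum_Yd_Y\,p_{2m}(f_Y)$, where $Y$ runs over the rows of the following table.
\[
\begin{array}{l|l|l|l}
Y&\text{channels}&d_Y&f_Y\\ \hline
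\emptyset&2&1&t-x\\
(2)&2,3,6&d_3&t^2-(x-2)t-(x-2)\\
(1^2)&1,2,3,4,5,6&d_2&\varphi(t)\\
(3,1)&3,5,6&(\lambda^2-1)(\lambda-2)(\lambda+4)/8&t^2+x-2\\
(2^2)&2,5,6&d_5&t^2+2t+x+2\\
(2,1^2)&2,3,4,5,6,6&d_6&\psi(t)\\
(1^4)&2,4,6&d_4&t^2-4t+8-2x\\
(3^2)&5&(\lambda-1)(\lambda^2-4)(\lambda^2-9)(\lambda+4)/144&t+2\\
(3,2,1)&5,6&\lambda^2(\lambda^2-4)(\lambda^2-16)/45&t-1\\
(2^2,1^2)&4,5,6&\lambda(\lambda^2-1)(\lambda^2-4)(\lambda-5)/80&t^2+4\\
(2,1^4)&4,6&\lambda(\lambda-1)(\lambda^2-4)(\lambda-3)(\lambda-5)/144&t+2\\
(1^6)&4&\binom\lambda6&t-4
\end{array}
\]
\end{proposition}

\begin{proof}
After complexifying, write $\g^{\otimes3}=\bigoplus_YW_Y\otimes M_Y$, where $W_Y$ is the irreducible representation of $\mathrm O(N)$ indexed by the partition $Y$. The operator $h$ and the symmetric group $S_3$ act on each $M_Y$. The dimension of $W_Y$ is $d_Y$ by \cite{EK79}.

The representations $V_1,\dots,V_6$ are indexed by $\emptyset$, $(1^2)$, $(2)$, $(1^4)$, $(2^2)$, $(2,1^2)$. By the Newell--Littlewood rule \cite{Koi89}, the summands of $W_Y\otimes\g$ for large $N$ arise from $Y$ by adding two boxes in different rows, by removing two boxes in different rows, or by removing one box and then adding one. The second column of the table lists, with multiplicity, the $i$ for which $W_Y$ occurs in $V_i\otimes\g$. Each entry $i$ gives a vector of $M_Y$ on which $h$ acts by $\theta_i$ and the transposition $s$ acts by the sign in Lemma~\ref{lem:channels}, and these vectors form a basis. The only partitions omitted are $(3,1^3)$ and $(2^3)$, for which $h=0$. It suffices to show that the nonzero eigenvalues of $\pi h$ on $M_Y$ are, up to sign, the roots of $f_Y$. We do this in three steps.

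\medskip
\noindent\emph{Step 1}: $\dim M_Y\le3$. The case of dimension one is immediate. The sum of the three conjugates of $h$ under $S_3$ is a scalar $C$ on $M_Y$, because it differs from a multiple of the Casimir operator by a constant. If $\dim M_Y>1$, then $h$ is not a scalar, so the $3$-cycles act nontrivially.

If $\dim M_Y=2$, it follows that $M_Y$ is the standard representation of $S_3$. Here $h$ is a multiple $\eta$ of the projection onto the $s$-even line, and the nonzero eigenvalue of $\pi h$ is $-\eta/2$.

If $\dim M_Y=3$, then after twisting by the sign character if necessary, $M_Y$ is the sum of the trivial and the standard representations. Let $\mu,\nu$ be the eigenvalues of $h$ on the $s$-even plane, and let $\eta$ be its eigenvalue on the $s$-odd line. Taking traces gives $C=\mu+\nu+\eta$, and the diagonal entry of $h$ at the invariant vector is $C/3$. Thus, in a suitable basis,
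\[
h=\begin{pmatrix}C/3&*&0\\ *&\mu+\nu-C/3&0\\0&0&\eta\end{pmatrix}\quad\text{and}\quad\pi=\begin{pmatrix}1&0&0\\0&-1/2&\sqrt3/2\\0&\sqrt3/2&1/2\end{pmatrix},
\]
where the upper left block of $h$ has determinant $\mu\nu$. The characteristic polynomial of $\pi h$ is
\[
t^3-\eta t^2+\tfrac12\big(\eta(\eta-\mu-\nu)-\mu\nu\big)t+\mu\nu\eta.
\]
This gives the five quadratic entries of the table.

\medskip
\noindent\emph{Step 2}: $Y=(1^2)$. Then $M_Y$ is the space of invariant $4$-linear forms on $\g$, which is the algebra of Section~\ref{sec:poles}. The exchange of $X_1$ and $X_3$ acts on the six basic forms in the same way as rotation, so $\pi h$ is the map $\Phi(K)=(hK)^\rho$. By \eqref{eq:eigen},
\begin{align*}
\Phi(\one)&=a-b,&\Phi(a)&=4\cdot\one+(x-1)a-c,\\
\Phi(s)&=c-b,&\Phi(b)&=4\cdot\one-a+(x-1)c,\\
\Phi(e)&=2x\cdot\one,&\Phi(c)&=-4s-4e+a+2b+c.
\end{align*}
The characteristic polynomial of $\Phi$ is $t\varphi(t)$.

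\medskip
\noindent\emph{Step 3}: $Y=(2,1^2)$. Let $v_1,\dots,v_N$ be the standard basis of $\CC^N$, and let $z_1=z_2$, $z_3$, $z_4$ span a totally isotropic subspace of dimension three. For an even permutation $(p,q,r,r')$ of $(1,2,3,4)$, put
\begin{align*}
u_1[pq]&=\textstyle\sum_i(z_r\wedge z_{r'})\otimes(z_p\wedge v_i)\otimes(v_i\wedge z_q),\\
u_2[pq]&=\textstyle\sum_i(v_i\wedge z_q)\otimes(z_r\wedge z_{r'})\otimes(z_p\wedge v_i),\\
u_3[pq]&=\textstyle\sum_i(z_p\wedge v_i)\otimes(v_i\wedge z_q)\otimes(z_r\wedge z_{r'}).
\end{align*}
Then $-\pi$ sends $u_k[pq]$ to $u_{4-k}[qp]$. The operator $\sum_\alpha F_\alpha\otimes F_\alpha$ sends $y\otimes z$ to $(y\cdot z)\sum_iv_i\otimes v_i-z\otimes y$, which gives
\begin{align*}
h\,u_1[pq]&=\textstyle\sum_{r\ne p,q}\big(u_1[rq]-u_2[qr]+u_3[rp]\big),\\
h\,u_2[pq]&=\textstyle\sum_{r\ne p,q}\big(-u_1[rp]+u_2[pr]+u_3[qr]\big),\\
h\,u_3[pq]&=(x-1)u_3[pq]+u_3[qp].
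\end{align*}
Let $A_k=\sum_qu_k[1q]$ and $A_k'=\sum_pu_k[p1]$. These six vectors are images of the highest weight vector $z_2\otimes(z_2\wedge z_3\wedge z_4)$ under equivariant maps. They are independent: the positions of the $v_i$ distinguish $k$, and $A_k$ is not proportional to $A_k'$. So they form a basis of $M_Y$.

Put $T_k=A_k+A_k'$. The sum of all the $u_k[pq]$ vanishes because $z_1=z_2$, so their sum over $p,q\ne1$ is $-T_k$. Hence $-\pi h$ acts by
\begin{align*}
A_1&\mapsto2A_1+T_2-T_3,&A_2&\mapsto-T_1+2A_2'-2A_3,&A_3&\mapsto A_1+(x-1)A_1',\\
A_1'&\mapsto-T_1-2A_2'+2A_3,&A_2'&\mapsto2A_1'-T_2+T_3,&A_3'&\mapsto(x-1)A_1+A_1'.
\end{align*}
The image lies in the span of $A_1$, $A_1'$, $T_2-T_3$, and $A_3-A_2'$, on which $-\pi h$ has the matrix
\[
\begin{pmatrix}2&-1&-x-1&1\\0&-1&1-x&x-3\\1&0&-1&1\\0&2&-2&0\end{pmatrix}.
\]
Its characteristic polynomial is $\psi(t)$.
\end{proof}

\begin{example}
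At $\lambda=3$, we have $\varphi=(t^2+4)(t^3-t^2+t-2)$, and the formula reduces to
\[
P(B_m;3)=8+3\,p_{2m}(t^3-t^2+t-2)+5\,p_{2m}(t^2+t+1).
\]
For $m=5$ this is $8+57-5=60$, the number of proper $3$-edge-colorings of the dodecahedron.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:fullerene}]
The graph $B_6$ has $14$ faces. We differentiate the formula of Proposition~\ref{prop:barrel} at $\lambda=0$, where $x=-2$. Halving the roots of $f_Y$ for $Y=(1^2)$, $(2,1^2)$, $(1^4)$ gives the following polynomials, whose power sums come from Newton's identities.
\[
\begin{array}{l|rrrrrr}
&p_2&p_4&p_6&p_8&p_{10}&p_{12}\\ \hline
t^5+t^4+2t^3+6t^2-2t-4&-3&33&-27&161&617&-2655\\
t^4+2t^2-2t-1&-4&12&-16&4&116&-612\\
t^2-2t+3&-2&-14&46&34&-482&658
\end{array}
\]
The three corresponding weights $d_Y$ vanish at $0$, with derivatives $-\frac12$, $\frac34$, $-\frac14$. For $Y=(2)$, we have
\[
p_{12}(f_Y)=2(4-\lambda)^6\,\mathrm T_{12}\big(\tfrac12\sqrt{4-\lambda}\big)=4^6(2-39\lambda)+O(\lambda^2),
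\]
where $\mathrm T_{12}$ is the Chebyshev polynomial, with $\mathrm T_{12}(1)=1$ and $\mathrm T_{12}'(1)=144$. The other rows are immediate. In the order of the table, the derivatives of $4^{-6}d_Yp_{12}(f_Y)$ at $0$ are
\[
-6,\quad40,\quad\tfrac{2655}2,\quad-\tfrac72,\quad-\tfrac12,\quad-459,\quad-\tfrac{329}2,\quad\tfrac34,\quad0,\quad-\tfrac12,\quad\tfrac5{12},\quad-\tfrac{2048}3.
\]
Their sum is $52$.
\end{proof}

\subsection{The interval from four to five}

\begin{corollary}\label{cor:negative}
Let $4<\lambda<5$. For $Y\ne(1^6)$, every root of $f_Y$ has modulus less than $4$. Consequently, $P(B_m;\lambda)<0$ for all large $m$.
\end{corollary}

\begin{proof}
We have $2<x<3$. The first claim is clear for the linear and quadratic entries. For $\psi$, it follows from $4\cdot4^2+4\cdot4+6<4^4$. For $\varphi$, we compute
\begin{multline*}
(t+x)\varphi(t)=t^6+(6-x-x^2)t^4+(x^2-10x+8)t^3\\+(2x^3-20x^2+16x)t^2+4x^2(x-2)t+8x^3(x-2).
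\end{multline*}
On $[2,3]$, the absolute values of the last five coefficients are largest at $x=3$, where they are $6$, $13$, $78$, $36$, $216$. Since
\[
6\cdot4^4+13\cdot4^3+78\cdot4^2+36\cdot4+216=3976<4^6,
\]
there is no root with $|t|\ge4$. Therefore $16^{-m}P(B_m;\lambda)\to\binom\lambda6$, which is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
That (1) implies (2) follows from \eqref{eq:tait} and the nonnegativity of $P(G;\lambda)$ at nonnegative integers. The converse for $\lambda<4$ is Corollary~\ref{cor:real}. For $4<\lambda<5$, compare $B_m$ with the prism $G(h^{2m-4})$. Both have $4m$ vertices. For large $m$, the Penrose polynomial of the first is negative at $\lambda$ by Corollary~\ref{cor:negative}, and that of the second is positive because channel $1$ is dominant for $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Corollary~\ref{cor:real}, it remains to find a zero in any compact interval $J\subset(4,5)$ of positive length. For $\alpha\ge2$, put $Z_\alpha=(h'h)^\alpha(hh')^\alpha$. The dual of the graph of the word $hZ_\alpha$ consists of two wheels with at least four spokes each, and a triangulated band between their rims. Each rim vertex has at most three neighbors on the other rim, and they are consecutive. So every triangle is a face, and the graph lies in $\cG$. For $K\in\cK$ and even $\beta>0$, replace its first rung by $K^\beta$. The resulting graph $G_{\alpha,\beta}$ lies in $\cG$ by Lemma~\ref{lem:connectivity}.

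The space $M_Y$ is a direct summand of a module over the Brauer algebra, and has a basis independent of $N$ in which $h$ and $\pi$ have entries polynomial in $N$; see \cite{Wen88}. We specialize these matrices to $\lambda\in J$. The $\theta_i$ are distinct there, so the projections $\varepsilon_i$, being polynomials in $h$, specialize as well. We obtain
\[
P(G_{\alpha,\beta};\lambda)=\sum_{i=1}^6\kappa_i(K)^\beta c_i(\alpha),\qquad\text{where }c_i(\alpha)=\sum_Yd_Y\tr(\varepsilon_iZ_\alpha\,|\,M_Y).
\]
By Corollary~\ref{cor:negative}, $256^{-\alpha}c_i(\alpha)$ tends to $\binom\lambda6$ for $i=4$, and tends to $0$ exponentially fast for $i\ne4$.

The projection $\varepsilon_1$ is nonzero only on $M_{(1^2)}$. The form on this space induced from $\g^{\otimes4}$ is $\sum_id_i\kappa_i(\cdot)\kappa_i(\cdot)$. It is positive definite on $J$, and $h$ and $\pi$ are self-adjoint for it. Since $hh'=\pi\Phi^2\pi$ and $\pi e=\one$, we have
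\[
c_1(\alpha)=D\,\|\Phi^{2\alpha}(\one)\|^2/\|e\|^2.
\]
This is positive, because $\Phi(\one)\ne0$ and $0$ is a simple eigenvalue of $\Phi$. By the Jordan form of $\Phi$, the limit $r(\lambda)=\lim c_1(\alpha)^{1/\alpha}$ exists, and $0<r(\lambda)<256$.

Let $K$ be either $h$ or $R_3h^k$ with $k$ large. Then $\kappa_1(K)>\kappa_4(K)>|\kappa_i(K)|$ on $J$ for all other $i$. Hence, as $\alpha\to\infty$ and uniformly in $\beta$,
\[
P(G_{\alpha,\beta};\lambda)=c_1(\alpha)\,\kappa_1(K)^\beta+\Big(\binom\lambda6+o(1)\Big)256^\alpha\kappa_4(K)^\beta.
\]
If $\beta/\alpha$ converges, this is eventually positive or eventually negative according as the limit is greater or less than
\[
\tau_K(\lambda)=\frac{\log(256/r(\lambda))}{\log(\kappa_1(K)/\kappa_4(K))}.
\]
So there is a zero in $J$ unless $\tau_K$ is constant on $J$ for both choices of $K$. In that case, Example~\ref{eg:twelve} would give $x^3/(12x-16)=(x/2)^\gamma$ on $J$ for some constant $\gamma$. By analytic continuation this would hold for all $x>4/3$, which is false as $x\to4/3$.
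\end{proof}

\end{document}
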